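\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sch}{{\mathcal S}}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\title{Reduction mod $\ell^m$ of Theta Series in $2g+2$ Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every holomorphic Hilbert--Siegel cusp form of degree $g$, whatever its weight, is shown to be congruent modulo any prescribed power of a prime $\ell$ to a cusp form of weight $g+1$ which is a linear combination of theta series in $2g+2$ variables. Only the level at $\ell$ has to grow. The theorem of Shimura and Hida, that the $\ell$-adic completion of the cusp forms of level $N\ell^\infty$ does not depend on the weight, therefore holds in every degree, without any assumption of ordinarity. For Siegel forms modulo $\ell$ and weights from $g+2$ on, we also give an explicit level of the optimal order of magnitude.
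\end{abstract}

\section{Statement of Results}

Fix a prime $\ell$. Modulo $\ell$, level at $\ell$ can be traded for weight. For odd $\ell$ this is due to Serre~\cite{Se} in degree one and to B\"ocherer and Nagaoka~\cite{BN} for Siegel modular forms. Skoruppa~\cite{Sk} found a rate of exchange for theta series. For $\ell\ge5$, the theta series of an even lattice of rank $2k$ and level $\ell^n$ is congruent to a form of level one whose weight is half the sum of the elementary divisors, and thus at most $k\ell^n$. He deduced that these series generate all modular forms modulo $\ell$. The lattices used for this have unbounded rank.

We show that, for cusp forms, the trade can be reversed. This holds in every degree and over every totally real field, and the rank can be fixed in advance.

\begin{MainTheorem}
Let $K$ be a totally real field, let $k\ge g+1$ be an integer, and let $N$ be prime to $\ell$. Let $F$ be a component of a cusp form over $K$ of degree $g$, tame level $N$ and arbitrary weight. Then, for every $m$, there is a cusp form $\theta$ of weight $k$ and tame level $N$ which is a linear combination of theta series in $2k$ variables and satisfies
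\[
F\equiv\theta \bmod \ell^m .
\]
\end{MainTheorem}

The terms have the following meaning. Let $O$ be the ring of integers of $K$ and $\Sigma$ the set of its real embeddings. A \emph{weight} $\lambda$ consists of integers $\lambda_{\sigma,1}\ge\dots\ge\lambda_{\sigma,g}$ for each $\sigma\in\Sigma$. An integer $k$ stands for the weight with all entries equal to $k$. Forms of weight $\lambda$ are holomorphic and take values in the irreducible representation $(\rho_\lambda,U_\lambda)$ of $\GL_g(\C)^\Sigma$ of highest weight $\lambda$. A \emph{component} is the composite of such a form with a linear form on $U_\lambda$.

A form has \emph{tame level} $N$ if, for some $n$, it is modular for the group of all $\gamma\in\Sp_{2g}(O)$ with
\[
\gamma\equiv1\bmod N,\qquad
\gamma\equiv\begin{pmatrix}1&*\\0&1\end{pmatrix}\bmod\ell^n .
\]
We write $S_\lambda(N)$ for the space of cusp forms of weight $\lambda$ and tame level $N$. Fourier expansions are written $\sum_T a(T,F)\,q^T$, where $T$ runs through symmetric matrices over $K$ and $q^T=\exp\big(2\pi i\sum_\sigma\tr\sigma(T)Z_\sigma\big)$. A \emph{theta series in $2k$ variables} is a series
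\[
\sum_{x\in y+L^g}q^{Q(x)},\qquad Q(x)=\tfrac12\big((x_i,x_j)\big)_{i,j},
\]
where $L$ is an $O$-lattice in a totally positive definite quadratic space $V$ of dimension $2k$ over $K$, and $y\in V^g$. For $y=0$ we call it $\theta_L$.

We identify $\C$ with $\overline\Q_\ell$ once and for all, and $|\cdot|$ denotes the $\ell$-adic absolute value. The congruence in the theorem says that $|a(T,F-\theta)|\le\ell^{-m}$ for all $T$.

The space of \emph{$\ell$-adic cusp forms} of tame level $N$ is the completion, for the supremum norm on Fourier coefficients, of the span of the components of all the $S_\lambda(N)$. Let $\mathcal H$ be the spherical Hecke algebra of $\Sp_{2g}$ away from $N\ell$, with coefficients in $\Z_\ell$. Let $\mathbf T_\lambda(N)$ be its separated completion for $\ell$-adic pointwise convergence on $S_\lambda(N)$. This is the usual big Hecke algebra of weight $\lambda$ and level $N\ell^\infty$. The proof of the main theorem also gives the following.

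\begin{Corollary}\label{cor-independence}
Let $\lambda$ be a weight with all entries at least $g+1$. Then the components of $S_\lambda(N)$ span a dense subspace of the $\ell$-adic cusp forms of tame level $N$. The algebra $\mathbf T_\lambda(N)$ does not depend on $\lambda$, and the Hecke eigenvalues of every cuspidal eigenform of tame level $N$, of any weight, define a continuous character of it.
\end{Corollary}

For $g=1$, independence of the weight is due to Shimura~\cite{Sh} and Hida~\cite{H1,H2}. Their argument compares Hecke algebras through cohomology in degree zero or one. One then returns to the forms by the duality between Hecke operators and Fourier coefficients. For $g>1$ this duality is lost, and the relevant cohomology may have torsion. What was known there is the density of forms of \emph{varying} weight among the functions on the Igusa tower, and control theorems for the ordinary part~\cite{H3,Pi}. For groups that are compact at infinity, there are density theorems in a fixed weight in~\cite{EP,FS}. We know of no earlier theorem of this kind for holomorphic forms of degree $g>1$.

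Cusp forms of weight $g+1$ are the holomorphic differential forms of top degree. For $g=1$ and $K=\Q$ the weight cannot be lowered. Indeed, the Galois representations of weight one forms have finite image~\cite{DS}, so the commutator of any two sixtieth powers has trace $2$. This identity passes to $\ell$-adic limits, and it fails for $\Delta$. For $g>1$ we do not prove that $g+1$ is minimal. Nor do we bound the denominators of the scalars in the linear combination $\theta$.

The main theorem leaves the level of $\theta$ at $\ell$ unspecified. At the cost of one unit of weight, a second and independent method gives a precise converse to the results of Serre and Skoruppa.

\begin{Theorem}\label{thm-level}
Let $K=\Q$ and $k\ge g+2$. Assume that $N\ge3$ is prime to $\ell$, or that $N=1$ and $\ell>2g+1$. Let $F$ be a cusp form of scalar weight $w$ on $\Gamma(N)$ with Fourier coefficients in $\Z_\ell[\zeta_N]$. If
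\[
w\equiv k\bmod \ell-1\qquad\text{and}\qquad w\le(k-g-1)\,\ell^n,
\]
then $F$ is congruent modulo $\ell$ to a cusp form of weight $k$ on $\Gamma(N)\cap\Gamma_0(\ell^n)$.
\end{Theorem}

For instance, Igusa's cusp form of degree $2$ and weight $10$ is congruent modulo $7$ to a cusp form of weight $4$ on $\Gamma_0(49)$. The bound for $w$ has the same order as Skoruppa's $k\ell^n$. This order cannot be improved: with $d=g(g+1)/2$, the dimensions of the two spaces grow like $w^d$ and $\ell^{nd}$.

Theorem~\ref{thm-level} also allows us to dispense with the cosets.

\begin{Corollary}\label{cor-lattices}
Let $\ell>2g+1$, and let $k\ge2g+2$ be even. Every Siegel cusp form of degree $g$, level one and weight $w\equiv k\bmod\ell-1$ with integral Fourier coefficients is congruent modulo $\ell$ to a linear combination of series $\theta_L$, where the $L$ are even lattices of rank $2k$ and of $\ell$-power level.
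\end{Corollary}

\section{Proof of the Main Theorem}

A polynomial is, on compact sets, an $\ell$-adic limit of locally constant functions. The harmonic coefficient of a theta series can therefore be absorbed into congruence conditions at $\ell$. This principle is familiar from theta measures and from completed cohomology. We shall use it in both directions, and we must keep the series cuspidal while doing so.

Let $G=\Sp_{2g}$ over $K$, and write the finite adeles of $K$ as $\A_f=\A^\ell\times K_\ell$. By strong approximation, $G(\A_f)$ acts on the forms of a given weight and arbitrary level, compatibly with products. To a form $F$ of weight $\lambda$ and a linear form $u$ on $U_\lambda$ we attach the function
\[
[F,u](h,T)=u\big(a(T,hF)\big),\qquad h\in G(\A^\ell).
\]
Let $C_\lambda(N)$ be the span of the $[F,u]$ with $F\in S_\lambda(N)$. We shall see that these functions are bounded. All norms $\|\cdot\|$ are supremum norms, and closures refer to them. The group $G(\A^\ell)$ acts isometrically by right translation. Its principal congruence subgroup of level $N$ is denoted by $\mathcal K(N)$.

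Let $\psi$ be the character of $\A/K$ which equals $e^{2\pi it}$ at the real places. Let $V$ be totally positive definite of dimension $2k$, with quadratic character $\chi_V$. The Weil representation $\omega$ of $G(\A_f)$ on the Schwartz space $\Sch(V(\A_f)^g)$ commutes with the orthogonal group. At a place $v$ it is given by
\begin{align*}
\omega\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\phi(x)&=\psi\big(\tr bQ(x)\big)\,\phi(x),\\
\omega\left(\begin{smallmatrix}a&0\\0&{}^ta^{-1}\end{smallmatrix}\right)\phi(x)&=\chi_V(\det a)\,|\det a|_v^{k}\,\phi(xa),
\end{align*}
and by the Fourier transform multiplied by a root of unity. For $v\nmid\ell$ all constants and volumes which occur are $\ell$-adic units. Hence $G(\A^\ell)$ preserves the norm of a Schwartz function.

Let $\mu$ be a weight with nonnegative entries. Let $P$ be a $U_\mu$-valued pluriharmonic polynomial on $(V\otimes_\Q\C)^g$ such that $P(xa)=\rho_\mu({}^ta)P(x)$. Then
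\[
\theta(\phi,P)=\sum_{x\in V^g}\phi(x)P(x)\,q^{Q(x)}
\]
is a modular form of weight $\mu+k$, and $h\,\theta(\phi,P)=\theta(\omega(h)\phi,P)$; see~\cite{KV}. We call it a \emph{harmonic theta series} in $2k$ variables. For $\mu=0$ it is a linear combination of theta series. The components of the $P$ span the space $H_\mu$ of all pluriharmonic polynomials which are isotypic of type $\mu$ under $\GL_g(\C)^\Sigma$. If $\mu_{\sigma,g}>0$, they vanish whenever the tuple $x_\sigma$ is linearly dependent. This is because the polynomials on $Y^g$ with $\dim Y<g$ contain only types with fewer than $g$ nonzero entries.

Each $\sigma\colon K\to\C=\overline\Q_\ell$ extends continuously to $K_v$ for exactly one $v\mid\ell$, and every such $v$ occurs. Thus each $p\in H_\mu$ extends from $V^g$ to a continuous function on $V(K_\ell)^g$. For $\phi\in\Sch(V(\A^\ell)^g)$ and a continuous, compactly supported $f\colon V(K_\ell)^g\to\overline\Q_\ell$, put
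\[
\Theta(\phi,f)(h,T)=\sum_{x\in V^g,\ Q(x)=T}\big(\omega(h)\phi\big)(x)\,f(x).
\]
The sum is finite, and we have
\begin{equation}\label{eq-basic}
\|\Theta(\phi,f)\|\le\|\phi\|\,\|f\|,\qquad
[\theta(\phi\otimes\phi_\ell,P),u]=\Theta\big(\phi,\ \phi_\ell\cdot(u\circ P)\big).
\end{equation}

Let $\Omega$ be the open set of those $x\in V(K_\ell)^g$ which satisfy two conditions:
\begin{itemize}
\item[(i)] $\psi(\tr bQ(x))=1$ for all symmetric $b$ over $O\otimes\Z_\ell$;
\item[(ii)] the tuple $x_v$ is linearly independent for every $v\mid\ell$.
\end{itemize}
Call $f$ \emph{admissible} if it is continuous, compactly supported and zero outside $\Omega$. Let $D_k(N)$ be the closure of the span of all $\Theta(\phi,f)$, where $V$ is any totally positive definite space of dimension $2k$, $\phi$ is fixed by $\mathcal K(N)$, and $f$ is admissible.

\begin{Theorem}\label{thm-approximation}
Let $k\ge g+1$, and let $\lambda$ have all entries at least $k$. Then $D_k(N)$ lies in the closure of the span of the $[\theta,u]$, where $\theta$ runs through the harmonic theta series in $2k$ variables which belong to $S_\lambda(N)$.
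\end{Theorem}

Two lemmas are needed. Fix a place $v\mid\ell$, a uniformizer $\varpi$, and a lattice $\Lambda\subset V_v$ so small that $\psi$ is trivial on $\frac12(\Lambda,\Lambda)$. Call $\phi\in\Sch(V_v^g)$ \emph{cuspidal} if $\omega(h)\phi$ vanishes on linearly dependent tuples for every $h\in G(K_v)$. A harmonic theta series whose Schwartz function has such a factor is a cusp form, since none of its translates has a singular Fourier coefficient.

The first lemma produces cuspidal functions which are congruent to characteristic functions. A similar use of characters of $\ell$-power order, to obtain supercuspidal types, is made in~\cite{EP,FS}.

\begin{Lemma}\label{lem-cuspidal}
Let $B\subset V_v^g$ be a compact set of linearly independent tuples. If $j$ is large enough, then for every $y\in B$ there is a cuspidal function with support $y+\varpi^j\Lambda^g$ whose values there are $\ell$-th roots of unity.
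\end{Lemma}

\begin{proof}
Let $\Lambda^\sharp$ be the lattice of all $z$ with $\psi((z,\Lambda))=1$. The vectors $\sum b_iy_i$, with $y\in B$ and $b\in O_v^g$ primitive, form a compact set not containing $0$. Take $j$ so large that this set does not meet $\varpi^j\Lambda^\sharp$.

Given $y\in B$, let $Y$ be its span. As $\dim V\ge2g$, there are $e_1,\dots,e_g\in\Lambda^\sharp$ whose images are part of a basis of $\Lambda^\sharp/(\Lambda^\sharp\cap Y)$. Define
\[
\phi(x)=\psi\Big(\varpi^{-j-1}\sum_i(e_i,x_i-y_i)\Big)\quad\text{for }x\in y+\varpi^j\Lambda^g,
\]
and $\phi(x)=0$ otherwise. The nonzero values are $\ell$-th roots of unity because $\varpi$ divides $\ell$.

For $(s,t)\in V_v^g\times V_v^g=V_v\otimes K_v^{2g}$ consider the Heisenberg operator
\[
r(s,t)\phi(x)=\psi\Big(\sum_i(x_i+\tfrac12s_i,\,t_i)\Big)\,\phi(x+s).
\]
It satisfies $\omega(h)^{-1}r(s,t)\,\omega(h)=r\big((s,t)h\big)$. Let $x$ be a tuple with $\sum c_ix_i=0$ for some $c\ne0$. Evaluation at $x$ is invariant under $r(z\otimes(0,c))$ for all $z\in V_v$. The functional $\phi'\mapsto(\omega(h)\phi')(x)$ is therefore invariant under all $r(z\otimes\xi)$, where $\xi=(0,c)h\ne0$. It suffices to show that one of these operators multiplies $\phi$ by a scalar different from $1$.

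After scaling, $\xi=(\varpi^ja,\varpi^{-j}b)$ with $(a,b)\in O_v^{2g}$ primitive. For $z\in\Lambda$ we find
\[
r(z\otimes\xi)\phi=\psi\big((\eta,z)\big)\,\phi,\qquad
\eta=\varpi^{-1}\sum a_ie_i+\varpi^{-j}\sum b_iy_i .
\]
Suppose that $\eta\in\Lambda^\sharp$. Reducing modulo $Y$ shows that $\varpi$ divides $a$. Then $b$ is primitive and $\sum b_iy_i\in\varpi^j\Lambda^\sharp$, against the choice of $j$. So $\eta\notin\Lambda^\sharp$, as required.
\end{proof}

\begin{Lemma}\label{lem-harmonic}
For every $y\in\Omega$ there is a $p\in H_\mu$ with $p(y)=1$.
\end{Lemma}

\begin{proof}
We treat each $\sigma$ separately and multiply the results. Write the span of $y_\sigma$ in $V\otimes_\sigma\C$ as $Y=R\perp Y_0$, where $R$ is its radical. Since $\dim V\ge2g$, we can enlarge $Y$ to a subspace $(R\oplus R')\perp Y_0\perp Y_0'$. Here $R'$ is totally isotropic and dual to $R$, and $Y_0'$ is a copy of $Y_0$ with the opposite form. The sum of $R'$ and the diagonal of $Y_0\perp Y_0'$ is totally isotropic and pairs perfectly with $Y$. Let $z_1,\dots,z_g$ be its basis dual to $y_\sigma$, and let $\Delta_i(x)$ be the $i$-th leading principal minor of the matrix $((x_a,z_b))_{a,b}$. With $\mu_{\sigma,g+1}=0$, the product $\prod_i\Delta_i^{\mu_{\sigma,i}-\mu_{\sigma,i+1}}$ is pluriharmonic, is a highest weight vector of weight $\mu_\sigma$, and equals $1$ at $y_\sigma$.
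\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-approximation}]
Put $\mu=\lambda-k$ and $c=|\zeta_\ell-1|<1$. Let $f\neq0$ be admissible. The set where $|f|>c\|f\|$ is compact, open and contained in $\Omega$. By the two lemmas we can partition it into finitely many cosets $B$ of a lattice, so small that each has the following properties.
\begin{itemize}
\item There is a $y_B\in B$ with $|f-f(y_B)|\le c\|f\|$ on $B$.
\item There is a $p_B\in H_\mu$ with $|p_B-1|\le c$ on $B$.
\item There is a Schwartz function $\phi_B$ with support $B$ and a cuspidal factor at $v$, such that $|\phi_B-1|\le c$ on $B$.
\end{itemize}
Then $f-\sum_Bf(y_B)\phi_Bp_B$ is admissible and has norm at most $c\|f\|$. Repeating the step, we see that $f$ is a uniform limit of linear combinations of functions $\phi_Bp_B$.

If $\phi$ is fixed by $\mathcal K(N)$, each series $\theta(\phi\otimes\phi_B,P)$ is a cusp form of weight $\lambda$. It has tame level $N$, because $\phi_B$ is a smooth vector and its support satisfies~(i). The theorem now follows from~\eqref{eq-basic}.
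\end{proof}

The other ingredient is a solution of the basis problem over $\C$. Call $\lambda$ \emph{spaced} if, for each $\sigma$, the $2g+1$ numbers $0$ and $\pm(\lambda_{\sigma,i}-i)$ have mutual distances greater than $2g$. The next theorem follows from the Rallis inner product formula along the lines of~\cite{Li,GQT}. Its proof is given in the Appendix.

\begin{Theorem}\label{thm-basis}
Let $k\ge g+1$, and let all entries of $\lambda$ exceed $k$. Assume that $k\ge2g+2$ or that $\lambda$ is spaced. Then every cusp form of weight $\lambda$ is a sum of harmonic theta series in $2k$ variables.
\end{Theorem}

Under these hypotheses we obtain
\begin{equation}\label{eq-inclusion}
C_\lambda(N)\subset D_k(N).
\end{equation}
To see this, write $F\in S_\lambda(N)$ as a sum of series $\theta(\phi\otimes\phi_\ell,P)$. Average over $\mathcal K(N)$ and over the matrices $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ in $G(O\otimes\Z_\ell)$. This makes $\phi$ invariant and restricts $\phi_\ell$ to the set~(i). As all entries of $\lambda-k$ are positive, $P$ vanishes where~(ii) fails. So $\phi_\ell\cdot(u\circ P)$ is admissible.

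Forms of small weight are reached by the orbit counting argument of~\cite[Theorem~1]{Sk}.

\begin{Lemma}\label{lem-hasse}
Let $E=\theta_L$ for $L=(A_{\ell-1}\perp A_{\ell-1})\otimes O$, and let $M=(\ell-1)\ell^j$. Then $(hE)^M\equiv1\bmod\ell^{j+1}$ for all $h\in G(\A^\ell)$.
\end{Lemma}

\begin{proof}
Let $\phi$ be the Schwartz function defining $E$. The lattice $L$ has an automorphism of order $\ell$ without nonzero fixed vectors. The function $\omega(h)\phi$ is invariant under it and has integral values. Hence $hE$ is congruent modulo $\ell$ to its constant term $(\omega(h)\phi)(0)$. At each place away from $\ell$ the lattice is even unimodular, so $\phi$ is fixed by a hyperspecial subgroup. By the Iwasawa decomposition the constant term is of the form $\pm\prod_{v\nmid\ell}|\det a|_v^{\ell-1}$, which lies in $\Z_\ell^\times$. Thus $(hE)^{\ell-1}\equiv1\bmod\ell$, and the lemma follows.
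\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first show that $C_\lambda(N)\subset D_{2g+2}(N)$ for \emph{every} weight $\lambda$. Let $F\in S_\lambda(N)$. The cusp forms $FE^M$ have a common tame level $N'$, a multiple of $N$. For large $j$, the inclusion~\eqref{eq-inclusion} gives $[FE^M,u]\in D_{2g+2}(N')$. By Lemma~\ref{lem-hasse} the series $(hE)^M$ has an inverse with integral coefficients. So $[F,u]$ is bounded, and it is the limit of the $[FE^M,u]$. Averaging over $\mathcal K(N)/\mathcal K(N')$ is a bounded operator which fixes $[F,u]$ and maps $D_{2g+2}(N')$ into $D_{2g+2}(N)$. This proves the claim.

Now choose a spaced weight $\nu$ whose entries exceed both $k$ and $2g+2$. Theorem~\ref{thm-approximation} and~\eqref{eq-inclusion} give
\begin{equation}\label{eq-chain}
C_\lambda(N)\ \subset\ D_{2g+2}(N)\ \subset\ \overline{C_\nu(N)}\ \subset\ D_k(N).
\end{equation}
Apply Theorem~\ref{thm-approximation} once more, now with the scalar weight $k$. Every element of $D_k(N)$ is a limit of functions attached to forms in $S_k(N)$ which are linear combinations of theta series in $2k$ variables. Restricting to $h=1$ completes the proof.
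\end{proof}

The detour through $\nu$ has a reason. For a form such as a Saito--Kurokawa lift, the basis problem in $2g+2$ variables involves central $L$-values, which may vanish. Such forms do not occur in spaced weights.

\begin{proof}[Proof of Corollary~\ref{cor-independence}]
By~\eqref{eq-chain}, the space $D=D_{g+1}(N)$ contains $C_\nu(N)$ for every weight $\nu$. By Theorem~\ref{thm-approximation}, $C_\lambda(N)$ is dense in $D$. This gives the first assertion. Elements of $\mathcal H$ act as integral combinations of translations, so they have norm at most $1$. Pointwise convergence on $C_\lambda(N)$ and on $D$ therefore define the same topology on $\mathcal H$. The remaining assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm-level}}

We use the following theorem of Bhatt~\cite[Theorem~1.3(1)]{Bh}; see also~\cite[\S3]{B+}.

\begin{quote}
Let $Y$ be an integral scheme, proper and flat over a complete discrete valuation ring of mixed characteristic, and let $\mathcal L$ be a semiample and big line bundle. Then the torsion in $H^*(Y,\mathcal L^{-1})$ is killed by pullback along some finite surjective map.
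\end{quote}

The idea of lifting sections by means of this theorem comes from~\cite{B+}. The first step below is modelled on the theory of tight closure.

Assume first that $N\ge3$. Put $W=\Z_\ell[\zeta_N]$, with residue field $\kappa$, and put
\[
d=g(g+1)/2,\qquad b=k-g-1,\qquad a=b\,\ell^n .
\]
Let $X^\circ$ be the moduli scheme over $W$ of principally polarized abelian varieties of dimension $g$ with a symplectic level $N$ structure relative to $\zeta_N$. Let $X$ be a smooth projective toroidal compactification with boundary $D$, and let $X_0$ be its special fibre, which is irreducible. In this section $\omega$ is the Hodge line bundle. It is semiample and big on $X$ and ample on $X^\circ$, and $\Omega^d_{X/W}=\omega^{g+1}(-D)$. For these facts and the $q$-expansion principle see~\cite{FC}. Let $A$ be the Hasse invariant, which has weight $\ell-1$ and $q$-expansion $1$.

Let $f$ be the reduction of $F$. We may assume $f\ne0$. The form
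\[
s=f\,A^{(a+g+1-w)/(\ell-1)}\in H^0(X_0,\Omega^d\otimes\omega^a)
\]
is, by duality, a linear form on $H^d(X_0,\omega^{-a})$.

\medskip\noindent
\emph{Step 1: $s$ vanishes on every class which is killed by a finite surjective map $Z\to X_0$ with $Z$ integral.}

Let $\mathcal E=\mathcal{H}om_{X_0}(\mathcal O_Z,\Omega^d)$. The map $\mathcal E\to\Omega^d$ is onto, because a regular ring of characteristic $\ell$ is a direct summand of each finite extension~\cite{Ho}. Let $I$ be the image of $\bigoplus_cH^0(\mathcal E\otimes\omega^c)$ in $\bigoplus_cH^0(\Omega^d\otimes\omega^c)$. By duality we must show that $s\in I$.

The space $I$ is stable under multiplication by modular forms. Since the Frobenius maps of $Z$ and $X_0$ are compatible, it is also stable under the Cartier operator $H^0(\Omega^d\otimes\omega^{\ell c})\to H^0(\Omega^d\otimes\omega^c)$. This operator sends $\sum a(T)q^T$ to $\sum a(\ell T)^{1/\ell}q^T$.

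As $f$ is a cusp form, the open set $f\ne0$ lies in $X^\circ$ and is affine. On it, $f$ lifts to a section of $\mathcal E\otimes\omega^{w-g-1}$. After multiplication by a power of $f$ this lift extends to $X_0$. Hence all large powers of $f$ lie in $I$. Since $w\le a$, we get for large $e$ an element
\[
f^{\ell^e}A^{((a-w)\ell^e+g+1)/(\ell-1)}\in I\cap H^0\big(\Omega^d\otimes\omega^{a\ell^e}\big).
\]
Applying the Cartier operator $e$ times gives an element of $I$ with the same weight and $q$-expansion as $s$. So $s\in I$.

\medskip\noindent
\emph{Step 2: $X_0$ maps to a model of level $\Gamma_0(\ell^n)$.}

Let $U\to X^\circ$ parametrize the totally isotropic subgroups $C$ of the $\ell^n$-torsion of the universal abelian scheme $\mathcal A$ which are \'etale locally isomorphic to $\mu_{\ell^n}^g$. Subgroups of multiplicative type deform uniquely, so $U\to X^\circ$ is \'etale. The generic fibre of $U$ is the connected modular variety for $\Gamma(N)\cap\Gamma_0(\ell^n)$. Its special fibre $U_0$ is the ordinary locus, where $C$ is the kernel of the $n$-th power of Frobenius.

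Let $X'$ be the conjugate of $X$ under $\zeta_N\mapsto\zeta_N^{\ell^n}$. Division by $C$ defines a quasi-finite map $\beta\colon U\to X'$. On $U_0$ it is the restriction of the relative $\ell^n$-Frobenius $\Phi\colon X_0\to X'_0$. Let $\beta\colon Y\to X'$ be the normalization of $X'$ in the function field of $U$. By Zariski's main theorem, $U$ is open in $Y$. Since $X_0$ is normal and $\beta$ is finite, the inclusion of $U_0$ extends to a map $i\colon X_0\to Y$ with $\beta i=\Phi$. The line bundle $\mathcal L=\beta^*\omega^b$ is semiample and big, because $b\ge1$, and $i^*\mathcal L=\omega^a$.

\medskip\noindent
\emph{Step 3: $s$ lifts.}

Let $Y^+$ and $X_0^+$ be absolute integral closures, and lift $i$ to a map $X_0^+\to Y^+$. By Step~1, $s$ extends to a linear form on $H^d(X_0^+,\omega^{-a})$. This gives a $W$-linear map from $H=H^d(Y^+,\mathcal L^{-1})$ to $\kappa$. Bhatt's theorem, applied to the finite covers of $Y$, shows that $H$ is torsion free. Its $\ell$-adic completion is then the completion of a free module, so our map lifts to a map $H\to W$.

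Restrict this lift to $H^d(Y,\mathcal L^{-1})$. For a coherent sheaf $\mathcal F$ on $X'$ and a $W$-module $E$, duality gives an isomorphism
\[
\Hom_W\big(H^d(X',\mathcal F),E\big)=\Hom\big(\mathcal F,\Omega^d_{X'/W}\otimes_WE\big),
\]
natural in $\mathcal F$ and $E$. With $\mathcal F=\beta_*\mathcal L^{-1}$ and $E=W$ we obtain a section $t$ of $K_Y\otimes\mathcal L$, where $K_Y$ is the relative dualizing sheaf. By naturality the reduction of $t$ factors through $\beta_*\mathcal L^{-1}\to\Phi_*\omega^{-a}$ and is induced by $s$. Over $U$ the scheme $Y$ is smooth and $i$ identifies $U_0$ with the special fibre. So $t$ reduces to $s$ on $U_0$.

On $U$ we have $K_Y=\omega^{g+1}$. The dual isogeny $\mathcal A/C\to\mathcal A$ is \'etale and identifies $\omega$ with $\beta^*\omega$. At the standard cusp it is induced by the identity of $\mathbb G_m^g$, so it respects the canonical generators. Thus $t$ is a modular form of weight $k$ on $\Gamma(N)\cap\Gamma_0(\ell^n)$ whose $q$-expansion has coefficients in $W$ and reduces to that of $f$. On the generic fibre of $Y$ we have $K_Y=\beta^*\omega^{g+1}(-D_Y)$, with $D_Y$ the reduced boundary. Hence $t$ is a cusp form. This proves the theorem for $N\ge3$.

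\medskip
For level one and $\ell>2g+1$, apply the above with an odd prime $N$ which is a primitive root modulo $\ell$. The group $\Sp_{2g}(\Z/N\Z)$ acts on $U$ and has order prime to $\ell$. The reduction of $t$, as a section of $\omega^k$ on $U_0$, is $fA^{(k-w)/(\ell-1)}$, which is invariant. The average of $t$ over this group is the required form. \qed

\section*{Appendix}

Here we prove Theorem~\ref{thm-basis} and deduce Corollary~\ref{cor-lattices}. Absolute values of complex numbers are now the usual ones.

Let $\pi$ be an irreducible cuspidal automorphic representation of $G(\A)$, let $\chi$ be a quadratic character, and put $s_0=k-g-\frac12>0$. Let $I_v(s)$ be the representation of $\Sp_{4g}(K_v)$ obtained by normalized induction of $\chi_v(\det)|\det|^s$ from the Siegel parabolic. Let $V_v$ be a quadratic space of dimension $2k$ with character $\chi_v$. The Weil representation of $\Sp_{4g}(K_v)$ attached to $V_v$ restricts to $\omega\otimes\overline\omega$ on $G\times G$. It maps onto a submodule $R(V_v)$ of $I_v(s_0)$. For a standard section $\Phi$ and a matrix coefficient $c$ of $\pi_v$, the doubling integral is the meromorphic continuation of
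\[
Z_v(s,\Phi,c)=\int_{G(K_v)}\Phi\big(s,(h,1)\big)\,\overline{c(h)}\,dh .
\]
We use the following results.

\begin{itemize}
\item[(A)] \emph{The Rallis inner product formula for anisotropic $V$} \cite{KR1,PSR}; see also \cite{Li,GQT}. Take factorizable data which are unramified outside a finite set $S$ of places containing $\Sigma$. The inner product of two theta lifts from $\pi$ to $\mathrm O(V)$ is a nonzero constant times the value at $s_0$ of
\[
\frac{L^S(s+\frac12,\pi\times\chi)}{L^S(s+g+\frac12,\chi)\prod_{j=1}^g\zeta_K^S(2s+2j-1)}\ \prod_{v\in S}Z_v(s,\Phi_v,c_v).
\]
Here $\Phi_v(s_0)\in R(V_v)$ comes from the two Schwartz functions, and the whole expression is holomorphic at $s_0$.

\item[(B)] For finite $v$, the $Z_v$ are rational functions of $q_v^{-s}$ with a common denominator, and one of them is a nonzero constant \cite{PSR,KR2}.

\item[(C)] For finite $v$, let $V^\pm$ be the two spaces of dimension $2k$ with character $\chi_v$. Then $I_v(s_0)=R(V^+)+R(V^-)$. Each quotient $I_v(s_0)/R(V^\pm)$ is zero or isomorphic to $R(V_0)$ for a space $V_0$ of dimension $4g+2-2k$ with character $\chi_v$ \cite{KR3}.

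\item[(D)] There is an automorphic representation of $\GL_{2g+1}(\A)$ which is the standard transfer of $\pi$ at almost all finite places and has the transferred infinitesimal character at the infinite places \cite{CFK}.
\end{itemize}

\begin{Lemma}\label{lem-L}
Let $\pi$ be generated by a cusp form of weight $\lambda$ with entries at least $k\ge g+1$. Assume that $k\ge2g+2$, or that $\lambda$ is spaced and $S$ is large enough. Then $L^S(s,\pi\times\chi)$ has no zero at $s=k-g$.
\end{Lemma}

\begin{proof}
Since $\pi$ is unitary, its Satake parameters lie between $q_v^{-g}$ and $q_v^g$ in absolute value. The Euler product therefore converges absolutely for $s>g+1$. This settles the case $k\ge2g+2$.

Let $\lambda$ be spaced. The representation in (D) is a constituent of one induced from representations $\tau_i|\det|^{t_i}$, with $\tau_i$ unitary cuspidal and $t_i$ real. The product of the Satake parameters of $\tau_i$ has absolute value $1$, so $|t_i|\le g$. At a real place, the infinitesimal character of $\tau_i|\det|^{t_i}$ is a subset of $\{0,\pm(\lambda_{\sigma,j}-j)\}$. As $\tau_i$ is unitary, this subset is stable under $x\mapsto2t_i-x$. So $2t_i$ is a difference of two of the numbers $0,\pm(\lambda_{\sigma,j}-j)$. The spacing forces $t_i=0$. Hence $L^S(s,\pi\times\chi)=\prod_iL^S(s,\tau_i\otimes\chi)$, which has no zero with $\operatorname{Re}s\ge1$ by~\cite{JS}.
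\end{proof}

For finite $v$, call $V_v$ \emph{good} if some $Z_v(s,\Phi,c)$ with $\Phi(s_0)\in R(V_v)$ has no zero at $s_0$. A pole is allowed.

\begin{Lemma}\label{lem-good}
At least one of $V^\pm$ is good. Both are good if $k\ge2g+2$, or if $\pi_v$ is unramified and $\chi_v$ is ramified.
\end{Lemma}

\begin{proof}
By (B), the highest order $e$ of a pole of the $Z_v$ at $s_0$ is finite and nonnegative. The coefficient $Z^*$ of $(s-s_0)^{-e}$ is a nonzero $G\times G$-invariant linear form on $I_v(s_0)\otimes\overline\pi_v\otimes\pi_v$. A space $V_v$ is good if $Z^*$ is nonzero on $R(V_v)$. By (C) this holds for one of $V^\pm$, and for both if $k\ge2g+2$.

Let $\pi_v$ be unramified and $\chi_v$ ramified, and suppose that $Z^*$ vanishes on one of $R(V^\pm)$. Then it factors through $R(V_0)$, where $\dim V_0\le2g$. So $\pi_v$ is a quotient of the Weil representation $\Sch(V_0^g)$. As $\chi_v\ne1$, the Witt index of $V_0$ is less than $g$.

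The Jacquet module of $\Sch(V_0^g)$ for the Siegel parabolic is the Schwartz space of the set $Q(x)=0$. Every such $x$, viewed as a map $K_v^g\to V_0$, has a nonzero kernel. Filter the module by the rank of $x$. Each graded piece is induced from the stabilizer in $\GL_g$ of such a kernel, and the general linear group of the kernel acts on the inducing representation by $\chi_v\circ\det$ times an unramified character. The module therefore has no nonzero vector fixed by $\GL_g(O_v)$. But its quotient, the Jacquet module of the unramified representation $\pi_v$, has one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-basis}]
All entries of $\mu=\lambda-k$ are positive, so the harmonic theta series of weight $\lambda$ in $2k$ variables are cusp forms. They span a $G(\A_f)$-submodule of the cusp forms of weight $\lambda$. If it is proper, there is an irreducible submodule orthogonal to it. This generates an irreducible cuspidal $\pi$, and each $\pi_\sigma$ is the holomorphic discrete series with lowest type $\lambda_\sigma$.

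Choose an odd place $\mathfrak p$ at which $\pi$ is unramified, and a totally positive $\delta\in K$ of odd valuation at $\mathfrak p$. Let $\chi$ be the character of $K(\sqrt{(-1)^k\delta})$. Take $S$ large, containing $\mathfrak p$ and the places above $2$. We prescribe local spaces of dimension $2k$ and determinant $\delta$. At the real places and outside $S$ we take $\langle1,\dots,1,\delta\rangle$. At the finite places of $S$ other than $\mathfrak p$ we take a good space. At $\mathfrak p$ we take the space for which the Hasse invariants satisfy the product formula. It is good by Lemma~\ref{lem-good}. These spaces are the completions of a totally positive definite space $V$.

At a real place, $\pi_\sigma$ embeds in the Weil representation, and its lowest type consists of pluriharmonic polynomials of type $\mu_\sigma$ times the Gaussian~\cite{KV}. Choose a nonzero vector of the lowest type, and use its image for both Schwartz functions. In Cartan coordinates, $\Phi_\sigma(s,(h,1))$ is bounded by a multiple of $\prod_i(\cosh t_i)^{-\operatorname{Re}s-g-1/2}$. This is square integrable for $s$ near $s_0$, because $k>g$. The integral $Z_\sigma$ therefore converges near $s_0$, and its value there is $\int|c(h)|^2dh>0$.

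The denominator in (A) is finite and nonzero at $s_0$. By Lemma~\ref{lem-L} and the choice of $V$, we can arrange that no other factor has a zero at $s_0$. So the theta lift of some vector of lowest type in $\pi$ is nonzero at some point of $\mathrm O(V)(\A)$. Absorbing this point into the Schwartz function, we get a harmonic theta series of weight $\lambda$ which is not orthogonal to $\pi$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-lattices}]
By Theorem~\ref{thm-level} it suffices to show that a cusp form $F$ of weight $k$ on $\Gamma_0(\ell^n)$ is a linear combination of the $\theta_L$. Let $V$ be the sum of $k/2$ copies of the rational quaternion algebra ramified at $\ell$ and $\infty$. It has trivial character and is split at all other places. Let $\mathcal T$ be the span of the series $\theta(\phi\otimes\phi_\ell,1)$, where $\phi_\ell$ is arbitrary and $\phi$ is the characteristic function of $M^g$ for an even unimodular lattice $M$ in $V(\A^\ell)$.

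The space $\mathcal T$ is stable under $G(\Q_\ell)$. By Eichler's commutation relation~\cite{An,Ra} it is also stable under the Hecke operators away from $\ell$. Since $V_\ell$ is good for every $\pi$, the preceding argument applies with $\lambda=k$ and $S=\{\ell,\infty\}$. It shows that no nonzero cusp form of weight $k$ and $\ell$-power level is orthogonal to $\mathcal T$.

Let $p\ne\ell$. By Zharkovskaya's relation~\cite{An}, every system of eigenvalues on the modular forms of weight $k$ modulo cusp forms has a Satake parameter of absolute value $p^{k-g}>p^g$. It therefore does not occur in the cusp forms. So at each level the orthogonal projection to the cusp forms is a Hecke operator. It follows that $F\in\mathcal T$.

Average each $\phi_\ell$ over the Siegel parabolic subgroup of $G(\Z_\ell)$, which fixes $F$. Then $\phi_\ell$ is invariant under $\GL_g(\Z_\ell)$ and is supported on tuples which span even lattices. It is also invariant under translation by $\Lambda^g$ for a small lattice $\Lambda$. Hence $\phi_\ell(x)$ depends only on the lattice $\Lambda+\sum\Z_\ell x_i$. If $\Lambda$ is small enough, this lattice is even for every $x$ in the support. By M\"obius inversion, $\phi_\ell$ is a linear combination of characteristic functions of sets $L_\ell^g$ with $L_\ell$ even. Together with $M$, each $L_\ell$ determines an even lattice $L$ of rank $2k$ and $\ell$-power level, and $F$ is a linear combination of these $\theta_L$.
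\end{proof}

\end{document}
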